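\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}

\title[The Central Limit Theorem for $q$-Quasiadditive Functions]{A Short Proof of the Central Limit Theorem for $q$-Quasiadditive and $q$-Quasimultiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$q$-quasiadditive function, digital expansion, central limit theorem, renewal}

\begin{document}
\maketitle

\begin{abstract}
Kropf and Wagner proved a central limit theorem for $q$-quasiadditive functions of at most logarithmic growth, and for their multiplicative counterparts, by singularity analysis and the quasi-power theorem. We give a short elementary proof. One telescoping sum, applied to three test functions, yields the mean and the variance up to bounded errors as well as the Gaussian limit. The variance constant arises as a sum of squares, so that its positivity is immediate. We also recover the explicit formulas for the constants and the limit law on arbitrary initial intervals.
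\end{abstract}

\section{Introduction}

The sum of the base-$q$ digits of a random integer below $q^k$ is a sum of $k$ independent random variables, so it is asymptotically normal; see \cite{CHZ} for a survey of this classical subject. Block counts, the Hamming weight of the nonadjacent form and many other digital functions cannot be evaluated one digit at a time. They do, however, split at every sufficiently long run of zeros. Kropf and Wagner \cite{KW} made this property a definition.

\begin{defi}
Let $q\ge2$. A real-valued function $f$ on the nonnegative integers is \emph{$q$-quasiadditive} with parameter $r$ if
\begin{equation}\label{eq:def}
f(q^{k+r}a+b)=f(a)+f(b)
\end{equation}
for all nonnegative integers $a,b,k$ with $b<q^k$. If the same holds with $f(a)f(b)$ on the right, then $f$ is \emph{$q$-quasimultiplicative}.
\end{defi}

The parameter can always be increased (replace $k$ by $k+1$), so we take $r\ge1$.

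The main result of \cite{KW} concerns $q$-quasiadditive functions with $f(n)=O(\log n)$. On the integers below $q^k$, such a function has mean $\mu k+O(1)$ and variance $\sigma^2k+O(1)$ with explicit constants. Unless $f\equiv0$, we have $\sigma^2>0$, and $f$ is asymptotically normal on the integers below $K$ as $K\to\infty$. Drmota and Krattenthaler \cite{DK} applied this theorem to the digit sums of several multiples of an integer.

The proof in \cite{KW}, which is the only one we know of, locates the dominant pole of a bivariate generating function, follows it as a complex parameter varies, and then applies singularity analysis and Hwang's quasi-power theorem \cite{Hwang}. A separate argument, involving the higher Taylor coefficients of the logarithm of the pole, excludes $\sigma^2=0$. We replace these steps by one telescoping sum and Taylor's formula. The only limit theorem we use, apart from Slutsky's lemma, is L\'evy's continuity theorem. We obtain all the assertions above, though not the rate of convergence that the quasi-power theorem would also supply.

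The ingredients have well-known origins. Splitting the expansion at runs of zeros is the starting point of \cite{KW}. Runs as recurrent events are treated by Feller \cite[Chapter XIII]{Feller}, and Janson \cite{Janson-strings} surveys renewal methods for random strings. In this language, $f$ is a cumulative process. Smith \cite{Smith} proved a central limit theorem for such processes (see also \cite{Janson-CLT}), and our definitions of $\mu$ and $\sigma^2$ are the usual ones in that theory. A second-order expansion for the variance of a renewal reward process is due to Brown and Solomon \cite{BS}. We use none of these results. Our three test functions are the familiar ones behind Wald's identities and the martingale central limit theorem. The additional observation that gives the variance so quickly is that conditioning on a renewal merely puts $r$ zeros in front of a uniformly random integer. The troublesome cross term is then bounded by the estimate for the mean.

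Section~\ref{sec:elementary} describes the splitting and identifies the two constants. In Section~\ref{sec:clt}, we prove the limit theorem, first for powers of $q$ and then for arbitrary $K$.

\section{Elementary properties}\label{sec:elementary}

From now on, $f$ is $q$-quasiadditive with parameter $r\ge1$, and $f(n)=O(\log n)$. Implied constants may depend on $f$, $q$ and $r$. Taking $a=b=0$ in \eqref{eq:def} gives $f(0)=0$, so there is a constant $C$ with
\begin{equation}\label{eq:growth}
|f(n)|\le Ck\qquad\text{for all $k\ge0$ and $0\le n<q^k$.}
\end{equation}

We number digits $\eps_0,\eps_1,\ldots$ from the least significant one, and we put $\eps_j=0$ for $j<0$. A position $j\ge0$ is called a \emph{cut} if $\eps_{j-1}=\dots=\eps_{j-r}=0$. In particular, $0$ is always a cut.

\begin{lemma}\label{lem:split}
If $j$ is a cut in the expansion of $n$, then $f(n)=f(\lfloor n/q^j\rfloor)+f(n\bmod q^j)$.
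\end{lemma}

\begin{proof}
For $j\ge r$, we have $n\bmod q^j<q^{j-r}$, and the claim is \eqref{eq:def}. For $j<r$, we have $n=q^ja$, and two applications of \eqref{eq:def} with $b=0$ give $f(q^ja)=f(q^{j+r}a)=f(a)$.
\end{proof}

Now let $\eps_0,\eps_1,\ldots$ be independent and uniform on $\{0,\ldots,q-1\}$. Then $N_k=\sum_{0\le j<k}\eps_jq^j$ is uniform on $\{0,\ldots,q^k-1\}$. Let $I_j$ be the indicator of a cut at $j$, and let $L$ be the first positive cut.

\begin{lemma}\label{lem:restart}
The cuts have the following properties.
\begin{enumerate}
\item[(a)] If $j$ is a cut, then $j+d$ (where $d\ge0$) is a cut if and only if $d$ is a cut of the shifted sequence $\eps_j,\eps_{j+1},\ldots$.
\item[(b)] For $0\le j\le k$, the last cut not exceeding $k$ equals $j$ with probability $q^{-\min(j,r)}\Prob(L>k-j)$.
\item[(c)] We have $\Prob(L>d)\le(1-q^{-r})^{\lfloor d/r\rfloor}$. In particular, all moments of $L$ are finite.
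\end{enumerate}
\end{lemma}

\begin{proof}
At a cut, the $r$ preceding digits agree with the zeros by which the shifted sequence is padded. This proves (a). Part (b) follows, since $I_j$ has mean $q^{-\min(j,r)}$ and is independent of the shifted sequence. For (c), note that $I_r,I_{2r},\ldots$ are independent with mean $q^{-r}$.
\end{proof}

Thus the cuts divide the digits into independent, identically distributed pieces. The first piece has length $L$ and value $Y=f(N_L)$, and $|Y|\le CL$. We define
\begin{equation}\label{eq:constants}
\mu=\frac{\E Y}{\E L},\qquad \sigma^2=\frac{\E\big((Y-\mu L)^2\big)}{\E L}.
\end{equation}

The next proposition serves only to identify these numbers with the constants of \cite{KW}. Let $\B$ consist of the positive integers that are not multiples of $q$ and whose expansion avoids $r$ consecutive zeros. Write $\ell(n)$ for the number of digits of $n$, and put
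\[
B(x,t)=\sum_{n\in\B}x^{\ell(n)}e^{tf(n)}.
\]

\begin{prop}\label{prop:constants}
With all partial derivatives evaluated at $(x,t)=(1/q,0)$, we have
\begin{equation}\label{eq:explicit}
\mu=\frac{B_t}{q^{2r}},\qquad
\sigma^2=\frac{B_{tt}}{q^{2r}}-\frac{2B_tB_{tx}}{q^{4r+1}}
+\frac{B_t^2}{q^{4r}}\Big(\frac{2q^{r+1}-q-1}{q-1}-4r\Big).
\end{equation}
\end{prop}

\begin{proof}
If $\eps_0=0$, then $L=1$ and $Y=0$. Otherwise, $N_L$ is some $n\in\B$ and $L=\ell(n)+r$. Each $n\in\B$ occurs with probability $q^{-\ell(n)-r}$. By \eqref{eq:growth} and Lemma~\ref{lem:restart}(c), we may differentiate $B$ termwise, and we find
\[
\E Y=q^{-r}B_t,\qquad \E (Y^2)=q^{-r}B_{tt},\qquad \E(YL)=q^{-r}(q^{-1}B_{tx}+rB_t).
\]
For every $k$, the probabilities in Lemma~\ref{lem:restart}(b) sum to $1$. In terms of $G(x)=\sum_{d\ge0}\Prob(L>d)x^d$, this says $G(x)\sum_{j\ge0}q^{-\min(j,r)}x^j=1/(1-x)$, that is,
\[
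\frac1{G(x)}=q^{-r}+(1-x)\sum_{j=0}^{r-1}(q^{-j}-q^{-r})x^j.
\]
Hence $\E L=G(1)=q^r$ and $\E(L^2)=G(1)+2G'(1)=q^r\big(1+2(q+\dots+q^r)-2r\big)$. Substituting these five moments into \eqref{eq:constants} gives \eqref{eq:explicit}.
\end{proof}

\section{The central limit theorem}\label{sec:clt}

Put $X_k=f(N_k)-\mu k$, so that $X_0=0$ and $X_k=O(k)$. We write $L\wedge d$ for $\min(L,d)$.

Given $k$ and $0\le j<k$, let $(Z_j,\Lambda_j)$ denote the pair $(X_{L\wedge(k-j)},L\wedge(k-j))$ computed from the shifted sequence $\eps_j,\eps_{j+1},\ldots$. It has the same distribution as the unshifted pair. It is also \emph{independent of $(I_j,X_j)$}, which depends only on the digits below position $j$.

\begin{prop}\label{prop:telescope}
For every function $\phi$ of two variables,
\begin{equation}\label{eq:telescope}
\phi(X_k,k)-\phi(0,0)=\sum_{j=0}^{k-1}I_j\big(\phi(X_j+Z_j,j+\Lambda_j)-\phi(X_j,j)\big).
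\end{equation}
\end{prop}

\begin{proof}
Let $j<k$ be a cut. By Lemma~\ref{lem:restart}(a), $j+\Lambda_j$ is the next cut or $k$, whichever comes first. By Lemma~\ref{lem:split}, $X_j+Z_j=X_{j+\Lambda_j}$. So the sum telescopes.
\end{proof}

Only the last piece can be truncated at $k$. Its effect is controlled by the following lemma.

\begin{lemma}\label{lem:summable}
The numbers
\[
\alpha_d=\E X_{L\wedge d},\qquad \beta_d=\E\big(X_{L\wedge d}^2-\sigma^2(L\wedge d)\big)
\]
satisfy $\sum_{d\ge1}(|\alpha_d|+|\beta_d|)<\infty$.
\end{lemma}

\begin{proof}
Since $X_L=Y-\mu L$, both expectations vanish by \eqref{eq:constants} if $L\wedge d$ is replaced by $L$. This replacement matters only when $L>d$, and then it changes the random variables by $O(L^2)$. Summing over $d$ gives the bound $O(\E (L^3))$.
\end{proof}

\begin{theorem}[Kropf--Wagner]\label{thm:clt}
Let $f$ be $q$-quasiadditive with $f(n)=O(\log n)$. Then $f(N_k)$ has mean $\mu k+O(1)$ and variance $\sigma^2k+O(1)$, with $\mu$ and $\sigma^2$ given by \eqref{eq:constants} or, equivalently, by \eqref{eq:explicit}. If $f\not\equiv0$, then $\sigma^2>0$, and $(f(N_k)-\mu k)/(\sigma\sqrt k)$ tends in distribution to the standard normal law.
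\end{theorem}

\begin{proof}
We take expectations in \eqref{eq:telescope} for three choices of $\phi$. Each time we use the independence of $(Z_j,\Lambda_j)$ and $(I_j,X_j)$, followed by Lemma~\ref{lem:summable}.

\smallskip
\emph{Mean.} The choice $\phi(x,j)=x$ gives
\[
\E X_k=\sum_{j<k}\E(I_j)\,\alpha_{k-j}=O(1).
\]

\emph{Variance.} For $j\ge r$, a cut at $j$ has probability $q^{-r}$, is independent of $N_{j-r}$, and forces $N_j=N_{j-r}$. By the estimate for the mean,
\begin{equation}\label{eq:cross}
\E(I_jX_j)=q^{-r}(\E X_{j-r}-\mu r)=O(1).
\end{equation}
The bound $O(1)$ is trivial for $j<r$. The choice $\phi(x,j)=x^2-\sigma^2j$ therefore gives
\[
\E (X_k^2)-\sigma^2k=\sum_{j<k}\big(2\,\E(I_jX_j)\,\alpha_{k-j}+\E(I_j)\,\beta_{k-j}\big)=O(1).
\]

\emph{Limit law.} Fix a real number $s$, and let $t=s/\sqrt k$, with $k$ so large that $|t|\le1$. Implied constants may now depend on $s$. Choose $\phi(x,j)=\exp(itx+\sigma^2t^2j/2)$, and write $V_j=\phi(X_j,j)$. Then
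\begin{equation}\label{eq:char}
\E V_k-1=\sum_{j<k}\E(I_jV_j)\,\big(\E V_{L\wedge(k-j)}-1\big).
\end{equation}
For $m\le k$, the exponent in $V_m$ is $O(|t|m)$, and its real part is at most $\sigma^2s^2/2$. Thus $V_m=O(1)$, and Taylor's formula gives
\[
V_m-1=itX_m-\tfrac12t^2(X_m^2-\sigma^2m)+O(|t|^3m^3).
\]
Since $\E(L^3)<\infty$, it follows that $\E V_{L\wedge d}-1=it\alpha_d-\frac12t^2\beta_d+O(|t|^3)$ uniformly for $d\le k$. So \eqref{eq:char} is $O(|t|+t^2+k|t|^3)=O(k^{-1/2})$, which means that
\[
\E\, e^{isX_k/\sqrt k}=e^{-\sigma^2s^2/2}+O(k^{-1/2}).
\]
By L\'evy's continuity theorem, $X_k/\sqrt k$ converges in distribution to the centred normal law with variance $\sigma^2$.

\smallskip
\emph{Positivity.} If $\sigma^2=0$, then $Y=\mu L$ almost surely. On the event $\eps_0=0$, we have $Y=0$ and $L=1$. Hence $\mu=0$, and every possible piece has value $0$. Any expansion with $r$ leading zeros added is a concatenation of pieces, so $f\equiv0$ by Lemma~\ref{lem:split}.
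\end{proof}

\begin{example}
Let $s_1,s_2,\ldots$ be positive numbers with $\log s_i=O(i)$, and put $s_0=1$. Let $f(n)$ be the logarithm of the run length transform considered in \cite{KW}: each maximal run of $i$ ones in the binary expansion of $n$ contributes $\log s_i$. Here $q=2$ and $r=1$, and $(Y,L)=(\log s_i,i+1)$ with probability $2^{-i-1}$. Thus \eqref{eq:constants} becomes
\[
\mu=\sum_{i\ge0}2^{-i-2}\log s_i,\qquad
\sigma^2=\sum_{i\ge0}2^{-i-2}\big(\log s_i-(i+1)\mu\big)^2.
\]
Expanding the squares produces the double series given in \cite{KW}.
\end{example}

It remains to treat intervals of arbitrary length. We sort the integers below $K$ by the highest digit in which they differ from $K$, as is customary for digit sums. This gives a coupling with $N_k$ whose error is bounded in mean.

\begin{theorem}[Kropf--Wagner]\label{thm:general}
Let $f\not\equiv0$ be $q$-quasiadditive with $f(n)=O(\log n)$, and let $M_K$ be uniform on $\{0,\ldots,K-1\}$. As $K\to\infty$,
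\[
\frac{f(M_K)-\mu\log_qK}{\sigma\sqrt{\log_qK}}
\]
tends in distribution to the standard normal law.
\end{theorem}

\begin{proof}
Let $q^{k-1}\le K<q^k$, let $J$ be the highest position at which the digits of $M_K$ and $K$ differ, and let $A=\lfloor M_K/q^J\rfloor$. Given $(J,A)$, the $J$ lowest digits of $M_K$ are unrestricted. We may therefore take $M_K=q^JA+N_J$, with $(J,A)$ independent of $\eps_0,\eps_1,\ldots$.

Let $T$ be the last cut of $\eps_0,\eps_1,\ldots$ not exceeding $J$. Counting and Lemma~\ref{lem:restart}(b) give
\[
\Prob(k-J=d)\le q^{k-d+1}/K\le q^{2-d},\qquad \Prob(J-T=d)\le\Prob(L>d),
\]
so every moment of $k-T$ is bounded uniformly in $K$. The integers $M_K$ and $N_k$ agree below their common cut $T$. By Lemma~\ref{lem:split} and \eqref{eq:growth}, the difference $\Delta=f(M_K)-f(N_k)$ satisfies
\[
|\Delta|=\big|f(\lfloor M_K/q^T\rfloor)-f(\lfloor N_k/q^T\rfloor)\big|\le2C(k-T).
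\]
Hence $\E|\Delta|=O(1)$, and $\Delta/\sqrt k\to0$ in probability. As $k=\log_qK+O(1)$, the claim follows from Theorem~\ref{thm:clt} and Slutsky's lemma.
\end{proof}

\begin{remark}
The coupling also shows that $f(M_K)$ has mean $\mu\log_qK+O(1)$ and variance $\sigma^2\log_qK+O(1)$, which \cite{KW} states only for powers of $q$. Since $\E(\Delta^2)=O(1)$, it suffices to check that $\E(X_k\Delta)=O(1)$. Condition on $(J,A)$, on $T=j$ and on $\eps_j,\eps_{j+1},\ldots$. This fixes $\Delta$ and $X_k-X_j$, both of which are $O(k-j)$. By Lemma~\ref{lem:restart}(a), the lower digits are conditioned only on $I_j=1$, so the conditional mean of $X_j$ is $O(1)$ by \eqref{eq:cross}. Therefore $\E(X_k\Delta)=O\big(\E((k-T)^2)\big)=O(1)$.
\end{remark}

\begin{cor}
Let $g$ be a positive $q$-quasimultiplicative function with $g(n)=O(n^c)$ and $1/g(n)=O(n^c)$ for some $c\ge0$. Define $\mu$ and $\sigma^2$ by \eqref{eq:explicit} with $B(x,t)=\sum_{n\in\B}x^{\ell(n)}g(n)^t$. Then $\log g(N_k)$ has mean $\mu k+O(1)$ and variance $\sigma^2k+O(1)$. If $g\not\equiv1$, then $\sigma^2>0$, and $(\log g(M_K)-\mu\log_qK)/(\sigma\sqrt{\log_qK})$ tends in distribution to the standard normal law.
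\end{cor}

\begin{proof}
The function $f=\log g$ is $q$-quasiadditive and $O(\log n)$, so Theorems~\ref{thm:clt} and~\ref{thm:general} apply.
\end{proof}

\end{document}
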